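# Edge transport from arbitrary parabolic subgroups, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garfinkle Johnson proved linear relations among Kazhdan–Lusztig $\mu$-coefficients attached to the middle two-sided cell of a parabolic subgroup of type $D_4$, and asked for an $E_6$ analogue. We prove such a theorem for every two-sided cell of every standard parabolic subgroup. We also prove its converse: every edge pattern allowed by our formula, positivity and parity occurs in some Coxeter group. Finally, we determine all universal linear relations among the edges joining two whole cosets.

## 1. Results

All Coxeter groups have finite rank, and all Hecke algebras have equal parameters. We write $\mu(w,w')=\mu(w',w)$ for the symmetrized Kazhdan–Lusztig coefficient, denoted $\tilde\mu$ in [GJ].

Fix a Coxeter system $(W_I,I)$. An *extension* is a Coxeter system $(W,S)$ containing it as a standard parabolic subsystem. The extension is *right-angled* if $m_{st}\in\{2,\infty\}$ whenever $s\notin I$ and $t\ne s$. Let $X$ be the set of minimal representatives of the cosets $W_Iw$.

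Fix a two-sided cell $\mathbf c$ of $W_I$. Extending the terminology of [GJ], a *clump* is a set $\Gamma a$, where $\Gamma\subseteq\mathbf c$ is a left cell of $W_I$ and $a\in X$.

### Previous results

An edge transport theorem relates the values of $\mu$ between two clumps. Such theorems were proved for $W_I$ of type $A_2$ by Kazhdan and Lusztig [KL, Theorem 4.2], for dihedral $W_I$ by Lusztig [L1, §10], and for the middle cell of $D_4$ by Garfinkle Johnson [GJ, Theorems 5.1–5.2]. The last proof is case by case, and the middle cell of $E_6$ is left open in [GJ, §12].

For general $W_I$, the strongest related results I know are these.

- Geck [G2] and Bonnafé–Geck [BG] transport coefficients along bijections of cells that preserve the cell modules. The cactus group supplies such bijections ([Lo], [B]; see [DP] for their description in the asymptotic ring). This gives equalities between single coefficients, but not the additive relations of [GJ].
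- Inside one coset, Springer's formula expresses $\mu$ through structure constants, for finite and affine Weyl groups (see [X, 1.2]).
- Hahn [H], building on Howlett–Yin [HY], showed that induction of $W$-graphs is functorial over Gyoja's $W$-graph algebra [Gy].

### New results

Let $J$ be Lusztig's asymptotic ring of $W_I$, with basis $(t_x)$ and product $t_xt_z=\sum_yN_{x,z}^y\,t_y$.

**Theorem A (transport).** Let $W$ be any extension and let $\Gamma a\neq\Gamma'b$ be clumps. Let $d$ be the distinguished involution of $\Gamma$. For all $x\in\Gamma$ and $y\in\Gamma'$,
$$\mu(xa,yb)=\sum_{z\in\Gamma^{-1}\cap\Gamma'}N_{x,z}^y\,n_z,\qquad\text{where } n_z=\mu(da,zb).\tag{1}$$

Thus $|\Gamma^{-1}\cap\Gamma'|$ edges determine all the others, by a rule that depends only on $W_I$. The edges inside a single clump are just those of $\Gamma$, by Lemma 1 below.

Call a family $(n_z)$ of nonnegative integers *admissible* if its support is finite and the lengths of the elements in its support all have the same parity.

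**Theorem B (converse).** For every admissible family $(n_z)_{z\in\mathbf c}$ there are a right-angled extension and elements $a>b$ of $X$ such that
$$\mu(xa,yb)=\sum_{z\in\mathbf c}N_{x,z}^y\,n_z\qquad\text{for all }x,y\in\mathbf c.$$
Consequently, the matrices $(\mu(xa,yb))_{x\in\Gamma,\,y\in\Gamma'}$ with $a\ne b$ that occur in extensions of $W_I$ are exactly those given by the sum in (1) with $(n_z)$ admissible.

The third theorem also covers edges between different two-sided cells. For $s\in I$, define matrices $e_s,f_s$ indexed by $W_I\times W_I$ by
$$(e_s)_{x,x}=1\ \text{ if } xs<x,\qquad (f_s)_{x,y}=\mu(x,y)\ \text{ if } xs>x\text{ and } ys<y,$$
with all other entries zero. Each row has finitely many nonzero entries. Let $\Omega$ be the unital ring they generate. It is the image of Gyoja's algebra in the right regular $W_I$-graph.

**Theorem C (all linear relations).** Let $M_{a,b}=(\mu(xa,yb))_{x,y\in W_I}$. The $\mathbb Z$-span of the matrices $M_{a,b}$, over all extensions and all $a>b$ in $X$, equals $\Omega$.

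So a linear relation among the $\mu(xa,yb)$ with $a>b$ holds in every extension if and only if it holds on $\Omega$. For finite $W_I$ this is a finite problem in linear algebra.

The inclusion $M_{a,b}\in\Omega$ is essentially contained in [HY] and [H], and the case $a=b$ of Theorem A is essentially Springer's formula. Both are reproved here. What is new is formula (1) for different cosets, Theorem B, and the reverse inclusion in Theorem C.

Section 6 recovers the theorem of [GJ], solves the $E_6$ problem explicitly, and extends the application to generalized $\tau$-invariants.

Theorem B is in the spirit of Polo's realization theorem for Kazhdan–Lusztig polynomials [P], though the construction is different. Our extensions are infinite groups, and I make no claim about which patterns occur in finite ones.

## 2. Notation and quoted facts

We follow [L3]. Put $\mathcal A=\mathbb Z[v,v^{-1}]$, $\mathcal A_{<0}=v^{-1}\mathbb Z[v^{-1}]$ and $\delta=v+v^{-1}$. Degree means the highest power of $v$, and *monic* means that this power has coefficient $1$.

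The Hecke algebra $\mathcal H(W)$ has standard basis $(T_w)$, with $(T_s-v)(T_s+v^{-1})=0$. Put $\mathcal H(W)_{<0}=\sum_w\mathcal A_{<0}T_w$. The Kazhdan–Lusztig element
$$C_w=\sum_{y\le w}p_{y,w}T_y$$
is the unique bar-invariant element of $T_w+\mathcal H(W)_{<0}$. The integer $\mu(y,w)$ is the coefficient of $v^{-1}$ in $p_{y,w}+p_{w,y}$. It vanishes unless $\ell(y)+\ell(w)$ is odd.

Write $C_xC_y=\sum_zh_{x,y,z}C_z$. If $h_{x,y,z}\neq0$, then $z\le_Rx$ and $z\le_Ly$.

For a standard parabolic subgroup $W'\subseteq W$, let $\pi_{W'}$ be the projection that fixes $T_w$ for $w\in W'$ and kills the other $T_w$. It is a map of $\mathcal H(W')$-bimodules. Put $\pi=\pi_{W_I}$ and $\tau=\pi_{\{1\}}$. Then $\tau(T_xT_y)$ is $1$ if $xy=1$ and $0$ otherwise. Hence
$$\tau(C_{x^{-1}}C_y)=\tau(C_yC_{x^{-1}})=\sum_wp_{w,x}p_{w,y}=\begin{cases}1+\text{lower terms},&x=y,\\ \mu(x,y)v^{-1}+\text{lower terms},&x\ne y.\end{cases}\tag{2}$$

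In $W_I$, let $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. By definition, $N_{x,y}^z$ is the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$. We use the following facts.

**(F1)** All $p_{y,w}$ and $h_{x,y,z}$ have nonnegative coefficients [EW].

**(F2)** Two-sided cells are stable under inversion, and $\mathbf a$ is finite and constant on each of them. If $z'\le_Lz$ and $\mathbf a(z')=\mathbf a(z)$, then $z'\sim_Lz$. The same holds on the right.

**(F3)** We have $\deg p_{1,z}\le-\mathbf a(z)$. Equality holds for exactly one element of each left cell. That element is an involution, called distinguished.

**(F4)** The ring $J$ is associative, and $t_x\mapsto t_{x^{-1}}$ is an anti-automorphism. We have $N_{x,z}^y=N_{x^{-1},y}^z$. If this number is nonzero, then $y\sim_Rx$, $y\sim_Lz$ and $z^{-1}\sim_Lx$. If $d$ is distinguished and $x\sim_Ld$, then $t_xt_d=t_x$.

**(F5)** For $u,x,y\in\mathbf c$ and $s\in I$,
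$$\sum_{w\in\mathbf c}N_{u,x}^w\,h_{w,s,y}=\sum_{w\in\mathbf c}h_{x,s,w}\,N_{u,w}^y.$$

Facts (F2)–(F5) are standard consequences of Lusztig's properties P1–P15 [L3, Chapters 14 and 18]. In particular, (F5) is the leading coefficient of P15 in one of its two variables.

By [L3, Chapter 15], P1–P15 follow from (F1) and Lusztig's boundedness condition. That condition is trivial for finite groups. It is proved in [L1] for affine Weyl groups and in the preprint [CH] for all groups of finite rank. Theorems A and B use (F2)–(F5) only for $W_I$, so they do not depend on [CH] when $W_I$ is finite or affine. Theorem C uses none of (F1)–(F5).

## 3. Proof of Theorem A

For $h\in\mathcal H(W_I)$, define the matrix $\rho(h)$ by $C_xh=\sum_y\rho(h)_{x,y}C_y$. Then $\rho$ is an algebra homomorphism, and the multiplication rule of [KL] says that
$$\rho(C_s)=\delta e_s+f_s.$$
Therefore $\rho(\mathcal H(W_I))\subseteq\Omega[v,v^{-1}]$.

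The elements $C_yT_b$, for $y\in W_I$ and $b\in X$, form a basis of $\mathcal H(W)$. Define matrices $P_{a,b}$ by
$$C_{xa}=\sum_{b\in X}\sum_{y\in W_I}(P_{a,b})_{x,y}\,C_yT_b .$$
Their entries are Geck's relative Kazhdan–Lusztig polynomials [G1].

**Lemma 1** (cf. [G1], [HY], [H]). We have $P_{a,a}=1$, and $P_{a,b}=0$ unless $b\le a$. If $b<a$, then $P_{a,b}\in v^{-1}\Omega[v^{-1}]$, and its coefficient of $v^{-1}$ is $M_{a,b}$. Moreover $\mu(xa,ya)=\mu(x,y)$.

*Proof.* The inequality $yb\le xa$ implies $b\le a$ [BB, Proposition 2.5.1]. This gives the vanishing statement.

The basis $(C_yT_b)$ is unitriangular with respect to $(T_{yb})$, with off-diagonal coefficients in $\mathcal A_{<0}$. So the entries of $P_{a,a}-1$, and those of $P_{a,b}$ for $b<a$, lie in $\mathcal A_{<0}$.

For $a'\in X$ write $\overline{T_{a'}}=\sum_{b\le a'}r_{a',b}T_b$, with $b\in X$, $r_{a',b}\in\mathcal H(W_I)$ and $r_{a',a'}=1$. Bar-invariance of the $C_{xa}$ gives
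$$P_{a,b}-\overline{P_{a,b}}=\sum_{b<a'\le a}\overline{P_{a,a'}}\,\rho(r_{a',b}).$$
For $b=a$ this forces $P_{a,a}=1$. For $b<a$, the right side lies in $\Omega[v,v^{-1}]$ by descending induction on $b$, and $P_{a,b}$ is its part of negative degree.

Finally, $p_{yb,xa}=\sum_{y'}(P_{a,b})_{x,y'}\,p_{y,y'}$. For $b=a$ this equals $p_{y,x}$. For $b<a$ it has the same coefficient of $v^{-1}$ as $(P_{a,b})_{x,y}$, while $p_{xa,yb}=0$. ∎

Let $J_\Gamma$ be the span of the $t_x$ with $x\in\Gamma$. It is a left ideal by (F4).

**Lemma 2.** For a bilinear form $B:J_\Gamma\times J_{\Gamma'}\to\mathbb Z$, the following are equivalent.

1. $B(t_ut_x,t_y)=B(t_x,t_{u^{-1}}t_y)$ for all $u\in\mathbf c$, $x\in\Gamma$, $y\in\Gamma'$.
2. There are integers $n_z$, for $z\in\Gamma^{-1}\cap\Gamma'$, such that $B(t_x,t_y)=\sum_zN_{x,z}^yn_z$ for all $x,y$.

In that case $n_z=B(t_d,t_z)$.

*Proof.* By (F4), condition 2 says that $B(t_x,t_y)=n(t_{x^{-1}}t_y)$, where $n$ is the linear form $t_z\mapsto n_z$. This implies condition 1 by associativity, and taking $x=d$ identifies $n_z$. Conversely, condition 1 gives
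$$B(t_x,t_y)=B(t_xt_d,t_y)=B(t_d,t_{x^{-1}}t_y).\qquad∎$$

**Proof of Theorem A.** Put $B(t_x,t_y)=\mu(xa,yb)$. If $a$ and $b$ are incomparable, then $B=0$.

*Case $b<a$.* For $\omega\in\Omega$, define an operator on the span of the $t_x$, $x\in\mathbf c$, by
$$R_\omega(t_x)=\sum_{y\in\mathbf c}\omega_{x,y}t_y.$$
If $\omega_{x,y}\ne0$, then $y\le_Rx$. Also, if $y\le_Rw\le_Rx$ with $x,y\in\mathbf c$, then $w\in\mathbf c$. Hence $R_{\omega\omega'}=R_{\omega'}R_\omega$.

By (F5), left multiplication by $t_u$ commutes with $\delta R_{e_s}+R_{f_s}$. Comparing powers of $v$, it commutes with $R_{e_s}$ and $R_{f_s}$ separately, and hence with every $R_\omega$. Thus, for $x\in\Gamma$,
$$R_\omega(t_x)=R_\omega(t_xt_d)=t_xR_\omega(t_d).$$
Take $\omega=M_{a,b}$, which lies in $\Omega$ by Lemma 1, and compare coefficients of $t_y$. By (F4), the result is (1).

*Case $a<b$.* Condition 1 of Lemma 2 is symmetric in the two clumps, so this follows from the previous case.

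*Case $a=b$.* Now $\Gamma\ne\Gamma'$. By Lemma 1 and (2), $B(t_x,t_y)$ is the coefficient of $v^{-1}$ in
$$\tau(C_{x^{-1}}C_y)=\sum_{z\in W_I}h_{x^{-1},y,z}\,p_{1,z}.\tag{3}$$

First let $z\notin\mathbf c$, and let $d_z$ be the distinguished involution with $d_z\sim_Lz$. Associativity gives
$$\sum_wh_{x^{-1},y,w}\,h_{w,d_z,z}=\sum_wh_{y,d_z,w}\,h_{x^{-1},w,z}.$$
A nonzero term on the right has $z\le_Lw\le_Ld_z$, so $w\sim_Lz$. Since $x^{-1},y\in\mathbf c$ and $w,z\notin\mathbf c$, (F4) shows that both of its factors have degree at most $\mathbf a(z)-1$.

On the left there is no cancellation, by (F1), and $\deg h_{z,d_z,z}=\mathbf a(z)$. Hence $\deg h_{x^{-1},y,z}\le\mathbf a(z)-2$. By (F3), this $z$ does not contribute to the coefficient of $v^{-1}$ in (3).

Now let $z\in\mathbf c$ with $h_{x^{-1},y,z}\ne0$. By (F2), $z\in\Gamma^{-1}\cap\Gamma'$. Since $\Gamma\ne\Gamma'$, we have $z\neq z^{-1}$, so $\deg p_{1,z}\le-\mathbf a(z)-1$. Let $n_z$ be the coefficient of $v^{-\mathbf a(z)-1}$ in $p_{1,z}$. The contribution of $z$ is then $N_{x^{-1},y}^zn_z=N_{x,z}^yn_z$.

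So condition 2 of Lemma 2 holds, and (1) follows. ∎

## 4. Three constructions

Let $E_k=(\mathbb Z/2)^k$ be the Coxeter group on $k\ge1$ commuting generators. Its longest element $c$ satisfies
$$C_c=\sum_{e\in E_k}v^{\ell(e)-k}T_e,\qquad C_c^2=\delta^kC_c.$$

The first construction turns a product of basis elements into the projection of a single basis element.

**Lemma 3 (products).** Let $W$ be an extension, $w'\in W$ and $k>\ell(w')$. In the free product $W*E_k$, for every $w\in W$,
$$C_{wcw'}=C_wC_cC_{w'},\qquad \pi_W(C_{wcw'})=v^{-k}C_wC_{w'}.$$
If $u\in X$, then $ucw'$ is a minimal coset representative different from $1$.

*Proof.* For $y,y'\in W$ and $1\neq e\in E_k$, lengths add in $yey'$. This proves the last claim and shows that
$$C_wC_cC_{w'}=\sum_{y,y'}\sum_{e\ne1}p_{y,w}\,p_{e,c}\,p_{y',w'}\,T_{yey'}+v^{-k}C_wC_{w'}.$$
Right multiplication by $T_s$ raises the degrees of standard coordinates by at most one. So the standard coordinates of $C_wC_{w'}$ have degree at most $\ell(w')<k$.

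The displayed element is therefore congruent to $T_{wcw'}$ modulo $\mathcal H(W*E_k)_{<0}$. It is bar-invariant, so it equals $C_{wcw'}$. The projection $\pi_W$ kills the double sum. ∎

The second construction turns lower coefficients of relative polynomials into $\mu$-coefficients. For $f\in\mathcal A$, let $[f]_-$ be the unique element of $\mathcal A_{<0}$ such that $f-[f]_-$ is bar-invariant. This operation is additive, and we apply it to matrices entry by entry.

**Lemma 4 (raising degrees).** Let $(W,S)$ be an extension, $u\in X\setminus\{1\}$ and $k\ge1$. Form $\widehat W$ by adjoining the generators $r$ of $E_k$, with $m_{rs}=2$ for $s\in I$ and $m_{rs}=\infty$ for $s\in S\setminus I$. Then $c<cuc$ are minimal coset representatives in $\widehat W$, and
$$P_{cuc,\,c}=[\delta^kP_{u,1}]_-,\qquad P_{cuc,\,1}=v^{-k}[\delta^kP_{u,1}]_-.$$

*Proof.* We first show that lengths add in $ewe'$, for $e,e'\in E_k$ and $w\in W\setminus W_I$.

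Concatenate reduced words for the three factors. A braid move involving a new generator only commutes it past another new generator or a letter of $I$. So after any sequence of braid moves, the letters from $S$ still form a reduced word for $w$. This word contains a letter of $S\setminus I$. The letters of $e$ stay to the left of all such letters, and those of $e'$ stay to their right. Thus two equal letters never become adjacent, and the word is reduced by Tits' word theorem [BB, Theorem 3.3.1].

For $x\in W_I$ we have $xcuc=c(xu)c$, so $\ell(xcuc)=\ell(x)+\ell(cuc)$. Also $\ell(xc)=\ell(x)+\ell(c)$. This proves the first assertion.

Put $q_y=\delta^k(P_{u,1})_{x,y}$. Since $C_c$ commutes with $\mathcal H(W_I)$,
$$C_cC_{xu}C_c=\sum_{w\notin W_I}p_{w,xu}\,C_cT_wC_c+\sum_{y\in W_I}q_y\,C_yC_c.$$
Call the first sum $Q$. It is supported outside $W_I\times E_k$. Because lengths add, it is congruent to $T_{xcuc}$ modulo $\mathcal H(\widehat W)_{<0}$.

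Subtract the bar-invariant element $\sum_y(q_y-[q_y]_-)C_yC_c$. The result is bar-invariant and congruent to $T_{xcuc}$. Hence
$$C_{xcuc}=Q+\sum_y[q_y]_-\,C_yC_c.$$
The two formulas are the coefficients of $C_yT_c$ and of $C_yT_1$. ∎

The third construction produces arbitrary sums.

**Lemma 5 (sums).** Let $(n_z)_{z\in W_I}$ be admissible. There are a right-angled extension $W$, elements $w_1,\dots,w_r\in W$ with $r\geq1$, and an integer $D$ such that
$$\pi(C_{w_1}\cdots C_{w_r})\in v^D\Big(\sum_zn_zC_z+\mathcal H(W_I)_{<0}\Big).$$

*Proof.* **Step 1: a walk.** Choose $y_0,\dots,y_m\in W_I$ such that each $y_i$ is either $y_{i-1}$ or $y_{i-1}s$ with $s\in I$, and each $z$ occurs at least $n_z$ times. Choose $Z\subseteq\{0,\dots,m\}$ with
$$\sum_{i\in Z}C_{y_i}=\sum_zn_zC_z.$$
Put $Y_{2i}=C_{y_i}$ for $0\le i\le m$. For $1\le i\le m$ put $Y_{2i-1}=C_{y_i^{-1}}$ and $\epsilon_i=|\ell(y_i)-\ell(y_{i-1})|$.

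By (2) and the equality $\mu(y,ys)=1$, each $\tau(Y_{j-1}Y_j)$ is monic. Its degree is $-\epsilon_i$ for $j=2i-1$, and $0$ for $j=2i$.

**Step 2: one free factor.** In a free product $W'*E_k$, let $g=v^kC_c=\sum_ev^{\ell(e)}T_e$. Then $\pi_{W'}(g)=1$, and for $h\in\mathcal H(W')$,
$$\pi_{W'}(ghg)=h+\big((1+v^2)^k-1\big)\tau(h).\tag{4}$$
Indeed, for $h=T_w$ with $w\ne1$, we have $T_eT_wT_{e'}=T_{ewe'}$, and only $e=e'=1$ survives the projection. For $h=1$, the left side is $\sum_ev^{2\ell(e)}=(1+v^2)^k$.

**Step 3: a sum over matchings.** Let $W=W_I*E_{k_1}*\cdots*E_{k_{2m}}$, with the $k_j$ to be chosen. Let $g_j$ be the element $g$ of the $j$-th new factor, and put $g_{2m+1}=1$. Define
$$U_i=\prod_{j=i}^{2m}(g_{j+1}Y_jg_j)\quad(1\le i\le 2m),\qquad H_i=g_{i+1}Y_i\,U_{i+1}\quad(0\le i\le2m),$$
with the product taken in increasing order. Put $U_{2m+1}=H_{2m+1}=1$. Up to a power of $v$, the element $H_0$ is a product of Kazhdan–Lusztig basis elements.

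Set
$$\omega_j=\big((1+v^2)^{k_j}-1\big)\,\tau(Y_{j-1}Y_j).$$
For $i<2m$ we have
$$H_i=g_{i+1}\,(Y_i\,g_{i+2}\,Y_{i+1})\,g_{i+1}\,U_{i+2},$$
and $g_{i+1}$ occurs only in the two places shown. Also $\tau(Y_ig_{i+2}Y_{i+1})=\tau(Y_iY_{i+1})$. So by (4), projecting away the $(i+1)$-st new factor sends $H_i$ to
$$Y_iH_{i+1}+\omega_{i+1}U_{i+2}.$$
The element $g_{i+2}$ occurs at most once in $U_{i+2}$, and projecting away its factor replaces it by $1$. Hence $\pi(U_{i+2})=\pi(H_{i+2})$, and
$$\pi(H_i)=Y_i\,\pi(H_{i+1})+\omega_{i+1}\,\pi(H_{i+2}).$$

Consider the path with vertices $0,\dots,2m$, in which edge $j$ joins $j-1$ to $j$. Since $H_{2m}=Y_{2m}$ and $H_{2m+1}=1$, the recursion gives
$$\pi(H_0)=\sum_{\mathcal M}\Big(\prod_{j\in\mathcal M}\omega_j\Big)\prod_{i\text{ not covered by }\mathcal M}Y_i.\tag{5}$$
Here $\mathcal M$ runs over the matchings of the path, and the last product is in increasing order.

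**Step 4: choosing the ranks.** There are exactly $m+1$ matchings with $m$ edges. The $i$-th of them leaves only the vertex $2i$ uncovered. Its term in (5) is $C_{y_i}$ times a monic Laurent polynomial, whose degree we call $D_i$. Passing from the $(i-1)$-st matching to the $i$-th replaces edge $2i$ by edge $2i-1$. Therefore
$$D_i-D_{i-1}=2(k_{2i-1}-k_{2i})-\epsilon_i.$$

By admissibility, there is an integer $\sigma$ with $\ell(y_i)\equiv\sigma\pmod2$ for all $i\in Z$. Put $\theta_i=0$ for $i\in Z$. For $i\notin Z$, choose $\theta_i\in\{-1,-2\}$ with $\theta_i\equiv\ell(y_i)-\sigma\pmod 2$.

Then $\theta_i-\theta_{i-1}\equiv\epsilon_i\pmod2$. So we can choose the differences $k_{2i-1}-k_{2i}$ to make $D'=D_i-\theta_i$ independent of $i$.

Now add the same large integer $t$ to every $k_j$. This increases $D'$ and all the $D_i$ by $2mt$. It increases the degree of any other term of (5) by at most $2(m-1)t$. For $t$ large,
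$$\pi(H_0)\in v^{D'}\Big(\sum_{i\in Z}C_{y_i}+\mathcal H(W_I)_{<0}\Big).\qquad∎$$

## 5. Proofs of Theorems B and C

**Proof of Theorem B.** Take $W$ and $w_1,\dots,w_r$ from Lemma 5. Apply Lemma 3 successively to $w_1,\dots,w_r$, with a new free factor each time. This gives a right-angled extension and a minimal coset representative $u=c_1w_1\cdots c_rw_r\ne1$ such that
$$\pi(C_{xu})=v^{-K}C_x\Big(\sum_zn_zC_z+\eta\Big)\qquad\text{for all }x\in W_I.$$
Here $\eta\in\mathcal H(W_I)_{<0}=\sum_{w\in W_I}\mathcal A_{<0}C_w$.

Let $\mathbf a$ be the value of the $\mathbf a$-function on $\mathbf c$. By enlarging the last free factor, we may assume $K\ge\mathbf a+2$. For $x,y\in\mathbf c$, every $h_{x,w,y}$ with $w\in W_I$ has degree at most $\mathbf a$. Hence
$$(P_{u,1})_{x,y}=v^{\mathbf a-K}\sum_zN_{x,z}^yn_z+(\text{terms of degree}<\mathbf a-K).$$

Apply Lemma 4 with $k=K-\mathbf a-1$. The polynomial $\delta^k(P_{u,1})_{x,y}$ already lies in $\mathcal A_{<0}$, so it equals $(P_{cuc,c})_{x,y}$. Its coefficient of $v^{-1}$ is $\sum_zN_{x,z}^yn_z$. By Lemma 1, the elements $a=cuc$ and $b=c$ have the required property.

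For the last assertion of the theorem, it remains to check that the family $n_z=\mu(da,zb)$ in (1) is admissible when $a\ne b$. Nonnegativity is (F1). The parity condition holds because $\mu$ only joins elements of opposite length parity.

If $b<a$, the support is finite because $n_z\neq0$ forces $zb<da$. If $a<b$, Lemma 2 gives $n_z=\mu(z^{-1}a,d'b)$, where $d'$ is the distinguished involution of $\Gamma'$, and the same argument applies. If $a$ and $b$ are incomparable, all $n_z$ vanish. ∎

**Proof of Theorem C.** Lemma 1 gives $M_{a,b}\in\Omega$.

For the reverse inclusion, let $\mathcal P$ be the set of all matrices $P_{u,1}$, over all extensions and all $u\in X\setminus\{1\}$. Write each $P\in\mathcal P$ as a finite sum $\sum_{i\ge1}P^{(i)}v^{-i}$ with $P^{(i)}\in\Omega$. Let $\mathcal L$ be the $\mathcal A$-span of $\mathcal P$, and let $L$ be the $\mathbb Z$-span of all the $P^{(i)}$.

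By Lemma 4, $[\delta^kP]_-\in\mathcal L$ for every $k\ge1$. Thus $\mathcal L$ contains
$$\delta^kP-[\delta^kP]_-\ \in\ P^{(k)}+\sum_{i<k}\mathcal A\,P^{(i)}.$$
By induction on $k$, every $P^{(k)}$ lies in $\mathcal L$. Hence $\mathcal L=L[v,v^{-1}]$.

Lemma 3 with $w'=1$ and $k=1$ gives $P_{c,1}=v^{-1}\cdot1$, so $1\in L$. With $w'=s\in I$ and $k=2$, it gives
$$P_{ucs,1}=v^{-2}P_{u,1}(\delta e_s+f_s).$$
So $\mathcal L$ is stable under right multiplication by $\delta e_s+f_s$. Comparing powers of $v$, we see that $L$ is stable under right multiplication by $e_s$ and by $f_s$. Therefore $\Omega\subseteq L$.

Finally, let $P=P_{u,1}$. Lemma 1 gives $M_{u,1}=P^{(1)}$. For each $k\ge1$, Lemmas 1 and 4 give
$$M_{cuc,c}\in P^{(k+1)}+\sum_{i\le k}\mathbb Z\,P^{(i)}.$$
By induction, the span of the matrices $M_{a,b}$ contains $L$, and hence $\Omega$. ∎

## 6. Applications

### Weyl groups

Let $W_I$ be an irreducible Weyl group, and exclude the three exceptional cells in types $E_7$ and $E_8$. The following description was conjectured in [L2, 3.15] and proved in [BFO].

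Let $G$ be Lusztig's finite group attached to $\mathbf c$. There is a finite $G$-set $O=\bigsqcup_\Gamma O_\Gamma$, with one orbit for each left cell in $\mathbf c$. The $t_x$ with $x\in\mathbf c$ correspond bijectively to the irreducible $G$-equivariant vector bundles $V_x$ on $O\times O$, and multiplication corresponds to convolution. The elements of $\Gamma^{-1}\cap\Gamma'$ correspond to the bundles on $O_\Gamma\times O_{\Gamma'}$.

Theorem A therefore says that, for any two distinct clumps, there is a unique equivariant bundle $F$ on $O_\Gamma\times O_{\Gamma'}$, up to isomorphism, such that
$$\mu(xa,yb)=\text{the multiplicity of }V_y\text{ in }V_x*F.\tag{6}$$
This matrix has one block for each right cell in $\mathbf c$ and vanishes outside these blocks.

### The middle cell of $D_4$

Here $G=\mathbb Z/2$. The left cells have $10$ or $14$ elements, corresponding to the two kinds of orbit. The right cells are the "types" of [GJ].

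For clumps of equal size, $F$ has two multiplicities $\alpha,\beta$, and the blocks are
$$\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix}\qquad\text{and}\qquad(\alpha+\beta).$$
In the notation of [GJ], this says
$$\mu(L,L')=\mu(U,U'),\qquad\mu(U,L')=\mu(L,U'),\qquad\mu(M,M')=\mu(L,L')+\mu(U,L').$$
For clumps of different sizes there is one multiplicity, and every entry of every block equals it.

These statements are [GJ, Theorem 5.2]. That theorem also allows the two clumps to coincide, but then all its terms vanish by parity.

### The middle cell of $E_6$

This is the cell with $\mathbf a=7$ considered in [GJ, §12]. Here $G=S_3$. The left cells have $150$, $230$ or $280$ elements, and their orbits are respectively a point, $\{1,2,3\}$, and $S_3$ (see [L2]).

The irreducible bundles on a product of two orbits are as follows, up to exchanging the factors.

- On point $\times$ point: the trivial, sign and two-dimensional representations.
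- On point $\times\{1,2,3\}$: the trivial and sign line bundles.
- On $\{1,2,3\}^2$: the trivial and sign line bundles on the diagonal, and the line bundle off the diagonal.
- On point $\times\,S_3$: one line bundle.
- On $\{1,2,3\}\times S_3$: one line bundle on each orbit $\{(i,g):g^{-1}(i)=k\}$, for $k=1,2,3$.
- On $S_3\times S_3$: one line bundle on each orbit $\{(g_1,g_2):g_1^{-1}g_2=g\}$, for $g\in S_3$.

Denote the multiplicities in $F$ by $\alpha,\beta,\gamma$ in the order listed, or by $\alpha_k$ and $\alpha_g$ in the last two cases. We separate matrix rows by semicolons, and put
$$Q_3=(\alpha,\beta,\gamma;\ \ \beta,\alpha,\gamma;\ \ \gamma,\gamma,\alpha+\beta+\gamma),\qquad Q_2=(\alpha+\gamma,\beta+\gamma;\ \ \beta+\gamma,\alpha+\gamma).$$
Computing the convolutions in (6) gives the $E_6$ edge transport theorem.

**Corollary D.** Let $W$ be any Coxeter group with a standard parabolic subgroup of type $E_6$. Between two distinct clumps of the middle cell, the blocks of $\mu$ are as follows.

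| Clump sizes | Right cell of size 150 | Right cell of size 230 | Right cell of size 280 |
|---|---|---|---|
| 150, 150 | $Q_3$ | $Q_2$ | $(\alpha+\beta+2\gamma)$ |
| 150, 230 | $(\alpha,\beta;\ \beta,\alpha;\ \alpha+\beta,\alpha+\beta)$ | $(\alpha,\beta,\alpha+\beta;\ \beta,\alpha,\alpha+\beta)$ | $1\times3$, all entries $\alpha+\beta$ |
| 150, 280 | $(\alpha;\ \alpha;\ 2\alpha)$ | $2\times3$, all entries $\alpha$ | $1\times6$, all entries $\alpha$ |
| 230, 230 | $Q_2$ | $Q_3$ | $3\times3$, with $\alpha+\beta$ on the diagonal and $\gamma$ elsewhere |
| 230, 280 | $(\Sigma;\ \Sigma)$, where $\Sigma=\alpha_1+\alpha_2+\alpha_3$ | $3\times3$, with column $k$ equal to $(\alpha_k;\ \alpha_k;\ \Sigma-\alpha_k)$ | $3\times6$, with $(i,g)$ entry $\alpha_{g^{-1}(i)}$ |
| 280, 280 | $(\sum_g\alpha_g)$ | $3\times3$, with $(k,l)$ entry $\sum_{g(l)=k}\alpha_g$ | $6\times6$, with $(g,g')$ entry $\alpha_{g^{-1}g'}$ |

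Every choice of nonnegative integer parameters occurs in some extension.

To see the last statement, recall that $h_{x,z,y}\in v^{\ell(x)+\ell(z)+\ell(y)}\mathbb Z[v^{\pm2}]$. So for fixed $x,y$, all $z$ with $N_{x,z}^y\neq0$ have the same length parity. Each row of the table has an entry involving all of that row's parameters. Thus the parity condition is automatic, and Theorem B applies. The same argument shows that the parameters for $D_4$ are arbitrary.

### Generalized $\tau$-invariants

Return to arbitrary $W_I$ and $\mathbf c$. For $u,x\in\mathbf c$ and $a\in X$, put
$$\Theta_u(xa)=\{ya:N_{u,x}^y\ne0\}.$$
This is a finite, possibly empty, subset of the clump of $xa$. The next proof uses (F2) for $W$ as well as for $W_I$.

**Corollary E.** Suppose $w\in\mathbf cX$ and $w\sim_Rw'$ in $W$. Then $w'\in\mathbf cX$, and $\Theta_u(w)$ and $\Theta_u(w')$ meet the same right cells of $W$. Consequently, the generalized $\tau$-invariant of [GJ, Definition 9.1], formed from the maps $\Theta_u$ for all $I$, $\mathbf c$ and $u$, is constant on right cells.

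*Proof.* Suppose $xa$ and $x'b$ lie in distinct clumps, $\mu(xa,x'b)\ne0$, and $ya\in\Theta_u(xa)$. Theorem A, Lemma 2 and positivity give
$$\sum_{y'}N_{u,x'}^{y'}\,\mu(ya,y'b)=\sum_{x''}N_{u^{-1},y}^{x''}\,\mu(x''a,x'b)\ \ge\ N_{u,x}^y\,\mu(xa,x'b)>0.$$
So $ya$ is joined by an edge to an element of $\Theta_u(x'b)$.

Choose a chain $w=w_0,\dots,w_r=w'$ with $\mu(w_i,w_{i+1})\ne0$ and $\mathcal R(w_i)\not\subseteq\mathcal R(w_{i+1})$, where $\mathcal R$ is the right descent set. All the $w_i$ lie in one right cell. They lie in $\mathbf cX$, since this set is a union of right cells [G1].

By Lemma 1, each clump lies in one left cell of $W$. So $\mathcal R$ and the $\mathbf a$-function of $W$ are constant on clumps. In particular, consecutive $w_i$ lie in distinct clumps.

Starting from any $z_0\in\Theta_u(w)$, we can therefore choose $z_i\in\Theta_u(w_i)$ with $\mu(z_i,z_{i+1})\neq0$. The descent sets are unchanged, so $z_0\le_Rz_r$. These two elements have the same $\mathbf a$-value, so $z_0\sim_Rz_r$ by (F2).

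The same argument applies with $w$ and $w'$ exchanged. The last assertion follows by induction on the order of equivalence in [GJ, Definition 9.1], since left descent sets are constant on right cells. ∎
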